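\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Optimal thresholds for generic solutions to the symmetric additive equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frederickson and Yepremyan recently proved that a subset of $[N]$ of size at least $CN^{1/k}$ contains a solution to $x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}$ with no further coincidence among its subset sums, and they gave versions of this result for Abelian groups and vector spaces. We determine the optimal constant in the underlying statement about sumsets for three notions of nondegeneracy. For example, if a large subset $A$ of an $\F_q$-vector space has no solution of rank $2k-1$, then its $k$-fold sumset has size at least $(1-o(1))|A|^k/(k!\,q^{(k-1)(k-2)})$, and this is attained. Supersaturation holds as soon as the bound fails by a constant factor. For large $N$, we show that the best constant $C$ in the integer theorem lies between $2^k/(9\sqrt k)$ and $k2^{k-1}$, and we reduce the corresponding constant for solutions with distinct entries from $O(k^{3/2})$ to $O(k)$.

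We also prove that well above the threshold almost all solutions are generic. Over $\F_q$, this answers a question of Frederickson and Yepremyan for all $q$ and $k$.
\end{abstract}

\section{Introduction}
\subsection{The symmetric additive equation}

Fix $k\ge2$, and let $A$ be a finite subset of an Abelian group $\Gamma$. By a \emph{solution} we mean a tuple in $A^{2k}$ satisfying
\begin{equation}\label{eq:sae}
x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}.\tag{\textbf{SAE}}
\end{equation}
Write $E_k(A)$ for the number of solutions and $A^{+k}$ for the $k$-fold sumset of $A$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
E_k(A)\ge |A|^{2k}/|A^{+k}|.
\end{equation}
If the right side of every solution is a permutation of the left side, then $A$ is a \emph{$B_k$-set}, and $|A^{+k}|\ge|A|^k/k!$. If no solution has $2k$ distinct entries, then $A$ is a \emph{$B_k^*$-set}.

Ruzsa~\cite{Ru} proved that a $B_k^*$-set in $[N]$ has size at most $(1+o(1))k^{2-1/k}N^{1/k}$. Timmons~\cite{Ti} improved the constant, and the best bound we know of is $16k^{3/2}N^{1/k}$ for large $N$, due to Schoen and Shkredov~\cite{SS}. The order $N^{1/k}$ is correct by a construction of Bose and Chowla~\cite{BC}. Upper bounds of this order in finite Abelian groups follow from work of Janzer~\cite{Ja}; see Sidorenko~\cite{Si} for $\F_2^n$.

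Frederickson and Yepremyan~\cite{FY} introduced three stronger notions of nondegeneracy. The following definition covers all of them.

\begin{definition}
A \emph{coefficient set} for $\Gamma$ is a finite set $\Lambda$ of at least two endomorphisms of $\Gamma$, any two of which have injective difference. A solution is \emph{$\Lambda$-generic} if its entries are distinct and
\[
\mu_1x_1+\dots+\mu_kx_k\ne\mu_{k+1}x_{k+1}+\dots+\mu_{2k}x_{2k}
\]
for every nonconstant $(\mu_1,\dots,\mu_{2k})\in\Lambda^{2k}$.
\end{definition}

A solution is \emph{inseparable} if it is $\{0,1\}$-generic. It is \emph{additively generic} if it is $\{-1,0,1\}$-generic. (This condition makes sense in any group, but $\{-1,0,1\}$ is a coefficient set only when there is no $2$-torsion.) In an $\F_q$-vector space, a solution is \emph{linearly generic} if it is $\F_q$-generic, that is, if it has rank $2k-1$.

\begin{theorem}[Frederickson, Yepremyan~\cite{FY}]\label{thm:FY}
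For each $k\ge2$ there are $C,c>0$ such that every $A\subseteq[N]$ with $|A|\ge CN^{1/k}$ has at least $c|A|^{2k}/N$ additively generic solutions. The same holds in Abelian groups of odd order $N$, and it holds for inseparable solutions in all Abelian groups of order $N$.
\end{theorem}

For additively generic solutions, their proof gives a constant $C\ge3^{4k(k-1)}$. They derive Theorem~\ref{thm:FY} from statements about sets with $|A^{+k}|\le\eps|A|^k$, where $\eps=\eps(k)$ is small \cite[Theorems~5.1 and~5.2]{FY}. Our main result finds the optimal $\eps$ for three of the four notions of nondegeneracy. It refers to the following table.

\begin{center}
\begin{tabular}{llll}
 & Group & Solutions & $D$\\ \hline
(a) & any Abelian group & with distinct entries & $1$ for even $k$, $2$ for odd $k$\\
(b) & any Abelian group & inseparable & $2^{k-2}$\\
(c) & an $\F_q$-vector space & linearly generic & $q^{k-2}$\\
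(d) & $\Z$ & additively generic & $2^{k-1}$\\
(e) & any Abelian group with no $2$-torsion & additively generic & $3^k$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Fix $k\ge2$, $\delta>0$, and a row of the table, with $q$ fixed in row \textup{(c)}. There are $c,m_0>0$ such that the following holds. If $A$ is a finite subset of a group of the given kind, $|A|\ge m_0$, and
\[
|A^{+k}|\le(1-\delta)\frac{|A|^k}{k!\,D^{k-1}},
\]
then $A$ has at least $c|A|^{2k}/|A^{+k}|$ solutions of the given kind.

In rows \textup{(a)--(c)} this is best possible: there are arbitrarily large sets $A$ with no solution of the given kind and with $|A^{+k}|\le(1+o(1))|A|^k/(k!\,D^{k-1})$.
\end{theorem}

As a consequence, we determine the best constants $C$ in Theorem~\ref{thm:FY}, for large $N$, up to a factor polynomial in $k$.

\begin{cor}\label{cor:integers}
Let $N$ be large in terms of $k$.
\begin{enumerate}[label=\textup{(\roman*)}]
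\item Every $A\subseteq[N]$ with $|A|\ge k2^{k-1}N^{1/k}$ has $\Omega_k(|A|^{2k}/N)$ additively generic solutions. Some $A\subseteq[N]$ with $|A|\ge2^kN^{1/k}/(9\sqrt k)$ has none.
\item A $B_k^*$-set in $[N]$ has size at most $(1+o(1))(k\cdot k!\,N)^{1/k}$ if $k$ is even, and at most $2^{1-1/k}$ times this if $k$ is odd. In particular, its size is $O(kN^{1/k})$ with an absolute implied constant.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:groups}
In an Abelian group of order $N$, a set with no inseparable solution has size at most $(1+o(1))(k!\,2^{(k-1)(k-2)}N)^{1/k}$. In infinitely many groups there is such a set of size at least $(2^{(k-1)(k-2)}N)^{1/k}$.

If $N$ is odd, a set with no additively generic solution has size at most $(1+o(1))(k!)^{1/k}3^{k-1}N^{1/k}$. In infinitely many groups of odd order there is such a set of size at least $3^{k-3}N^{1/k}$.
\end{cor}

Our second theorem is explicit and applies to sets of every size.

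\begin{theorem}\label{thm:almostall}
Let $A\subseteq\Gamma$ be finite and nonempty, and put $\rho:=(|A|^k/E_k(A))^{1/(k-1)}$. For every coefficient set $\Lambda$, the proportion of solutions that are not $\Lambda$-generic is at most $2|\Lambda|^{2k}\rho$. If exactly $\tau<\infty$ elements of $\Gamma$ satisfy $2x=0$, then the proportion of solutions that are not additively generic is at most $2\cdot9^k\tau\rho$.
\end{theorem}

\noindent\textbf{Remark.} By~\eqref{eq:cs}, we have $\rho\le(|A^{+k}|/|A|^k)^{1/(k-1)}$. This has three consequences.
\begin{itemize}
\item In a group of order $N$, Theorem~\ref{thm:FY} holds with $c=1-o(1)$ when $|A|/N^{1/k}\to\infty$.
\item If $A\subseteq[N]$ and $|A|\ge N^{1/k+\delta}$, then almost all solutions are $\{-H,\dots,H\}$-generic for $H=\lfloor N^{\delta/(2k)}\rfloor$.
\item In \emph{any} Abelian group of order $N$, at least half of the solutions are additively generic once $|A|\ge4\cdot9^k\tau^{1-1/k}N^{1/k}$. This dependence on $\tau$ is optimal, as we show in Section~\ref{sec:constructions}.
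\end{itemize}

\subsubsection{Our methods}
Theorem~\ref{thm:almostall} comes from H\"older's inequality for the Fourier transform of $A$, extending the way Ruzsa~\cite{Ru} handled repeated entries. It reduces Theorem~\ref{thm:main} to sets with $E_k(A)=O(|A|^k)$, and for these we prove a structure theorem. As in~\cite{FY}, we start from the shortest length at which nontrivial behavior appears. We then lengthen solutions by subtracting overlapping copies, an operation also used by Schoen and Shkredov~\cite{SS}. The copies are chosen conditionally independently, as in entropy arguments for Sidorenko's conjecture~\cite{Sz}. Our constructions replace each point of a $B_k$-set by a small cluster. For clusters of size two, compare the sets of Timmons~\cite{Ti}.

\subsection{Vector spaces}

Frederickson and Yepremyan showed that every $A\subseteq\F_q^n$ of size at least $Cq^{n/k}$ has linearly generic solutions to \emph{some} symmetric equation in $2k$ variables, with coefficients depending on $A$. They asked whether one can always use~\eqref{eq:sae} \cite[Question~8.1]{FY}, which they knew for $k=2$ and for $q\le3$. The answer is yes.

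\begin{cor}\label{cor:Fq}
Let $N:=q^n$. Every $A\subseteq\F_q^n$ with $|A|\ge4q^{2k}N^{1/k}$ has at least $|A|^{2k}/(2N)$ linearly generic solutions. As $n\to\infty$, a set with no linearly generic solution has size at most
\[
(1+o(1))\big(k!\,q^{(k-1)(k-2)}N\big)^{1/k}.
\]
If the characteristic is $2$ or exceeds $k$, and $k$ divides $n+2$, then there is such a set of size $(1-o(1))(q^{(k-1)(k-2)}N)^{1/k}$.
\end{cor}

The set $A=\F_q^{2k-2}$ shows that a constant valid for all $n$ must be at least $q^{2k-4}$. So the two different powers of $q$ in this corollary are both needed.

\subsubsection{An application to matroids}

Let $g_q(n)$ be the largest size of a subset of $\F_q^n$ in which any $2k$ or fewer vectors are linearly independent. The Hamming bound from coding theory gives $g_q(n)\le(1+o(1))h_q(n)$, where $h_q(n):=(k!\,q^n)^{1/k}/(q-1)$. The following sharpens the matroid Bondy--Simonovits theorem of~\cite{FY}.

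\begin{cor}\label{cor:matroid}
The largest size of a simple rank-$n$ $\F_q$-representable matroid with no circuit of size exactly $2k$ lies between $q^{k-2}g_q(n-k+2)$ and $(1+o(1))q^{k-2}h_q(n-k+2)$.
\end{cor}

Thus any constant-factor improvement of this upper bound would improve the Hamming bound for linear codes of minimum distance $2k+1$.

\medskip
\noindent\textbf{Notation.} We write $m:=|A|$. For a tuple $x$ and a set $S$ of coordinates, $x_S$ is the corresponding subtuple. When a sign vector $\sigma$ is understood, we put $x(S):=\sum_{i\in S}\sigma_ix_i$. For~\eqref{eq:sae}, the first $k$ signs are $+1$ and the rest are $-1$.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects preliminary facts, and Section~\ref{sec:almostall} proves Theorem~\ref{thm:almostall}. We prove the structure theorem in Section~\ref{sec:relations} and deduce the first part of Theorem~\ref{thm:main} in Section~\ref{sec:threshold}. Section~\ref{sec:constructions} gives the constructions and the corollaries, and Section~\ref{sec:conclusion} records what remains open.

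\section{Preliminaries}\label{sec:prelim}

Give $\Gamma$ the discrete topology and its dual the Haar probability measure. Put $\widehat A(\chi):=\sum_{a\in A}\chi(a)$ and $M_p:=\int|\widehat A|^p$, so that $M_2=m$ and $M_{2k}=E_k(A)$. Let $R_j$ be the largest number of solutions in $A^j$ to an equation $\varphi_1x_1+\dots+\varphi_jx_j=v$, where $v\in\Gamma$ and the $\varphi_i$ are injective endomorphisms.

\begin{lemma}\label{lem:R}
We have $R_1\le1$, and $R_j\le M_j$ for all $j\ge1$.
\end{lemma}
\begin{proof}
The first bound is clear. The number of solutions is at most $\int\prod_i|\widehat A(\chi\circ\varphi_i)|\,d\chi$. Each map $\chi\mapsto\chi\circ\varphi_i$ is a continuous surjective endomorphism of the dual group, so it preserves Haar measure. Now apply H\"older's inequality.
\end{proof}

The next lemma explains the values of $D$ in the table. Say that $p_1,\dots,p_k\in\Gamma$ form a \emph{generic cycle} if the differences $d_i:=p_i-p_{i+1}$, with indices modulo $k$, satisfy $\sum_i\mu_id_i\ne0$ for every nonconstant $\mu\in\Lambda^k$.

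\begin{lemma}\label{lem:cycle}
In rows \textup{(b)--(e)}, with the corresponding $\Lambda$, every finite $P\subseteq\Gamma$ with $|P|>D$ contains a generic cycle.
\end{lemma}
\begin{proof}
(b) Choose $p_1$ arbitrarily. For $i\le k-1$, choose $p_{i+1}$ so that $-d_i$ is not a subset sum of $d_1,\dots,d_{i-1}$. This excludes at most $2^{k-2}$ points. No nonempty subsum of $d_1,\dots,d_{k-1}$ then vanishes. By taking complements, no proper nonempty subsum of $d_1,\dots,d_k$ vanishes.

(c) The set $P$ contains $k$ affinely independent points. These form a generic cycle because $\sum\mu_id_i=\sum(\mu_i-\mu_{i-1})p_i$.

(d) We show by induction that any $2^{k-1}$ reals include points $p_1<\dots<p_k$ whose consecutive gaps have distinct subset sums. This is trivial for $k=1$. For $k\ge2$, at least $2^{k-2}$ of the reals lie strictly on one side of the midpoint of the two extremes. Choose $k-1$ points there by induction, and add the opposite extreme. The new gap exceeds the sum of the old ones, which completes the induction.

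For these points, $\sum\mu_id_i=\sum_{i<k}(\mu_k-\mu_i)(p_{i+1}-p_i)$. If $\mu$ is nonconstant and $\mu_k=0$, this is nonzero because the subset sums are distinct. If $\mu_k=\pm1$, it is nonzero because its nonzero terms have the same sign.

(e) Choose the $p_i\in P$ independently and uniformly. For nonconstant $\mu$, some $\mu_i-\mu_{i-1}$ is injective, so $\sum(\mu_i-\mu_{i-1})p_i=0$ with probability at most $1/|P|$. There are fewer than $3^k$ such $\mu$.
\end{proof}

The following known results are used only for the constructions.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Bose, Chowla~\cite{BC})} For every prime power $Q$, the group $\Z_{Q^k-1}$ contains a $B_k$-set of size $Q$. The interval $[N]$ contains one of size $(1-o(1))N^{1/k}$.
\item \textup{(\cite[Proposition~1.2]{FY})} For every prime $p>k$, the space $\F_p^{rk}$ contains a $B_k$-set of size $p^r$.
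\item \textup{(Bose, Ray-Chaudhuri~\cite{BR})} The space $\F_2^{rk}$ contains $2^r-1$ vectors, any $2k$ of which are linearly independent.
\item \textup{(Dubroff, Fox, Xu~\cite{DFX})} If $r$ positive integers have distinct subset sums, then the largest is at least $\binom r{\lfloor r/2\rfloor}$.
\end{enumerate}
\end{theorem}

\section{Almost all solutions are generic}\label{sec:almostall}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Put $E:=E_k(A)$. For $2\le p\le2k$, H\"older's inequality gives
\[
M_p\le m^{(2k-p)/(2k-2)}E^{(p-2)/(2k-2)}.
\]
Hence $M_sM_{2k-s}\le\rho E$ for $2\le s\le2k-2$. Also $M_{2k-1}\le(m/E)^{1/(2k-2)}E\le\rho E$, where the last step is equivalent to the trivial bound $E\le m^{2k-1}$. By Lemma~\ref{lem:R},
\begin{equation}\label{eq:RR}
R_sR_{2k-s}\le\rho E\qquad\text{for }1\le s\le2k-1.
\end{equation}

Fix a nonconstant $\mu\in\Lambda^{2k}$. Let $\gamma$ be one of its entries, and put $S:=\{i:\mu_i=\gamma\}$. A solution with $\sum\sigma_i\mu_ix_i=0$ also satisfies
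\begin{equation}\label{eq:reduced}
\sum_{i\notin S}\sigma_i(\mu_i-\gamma)x_i=0.
\end{equation}
This leaves at most $R_{2k-|S|}$ choices for the entries outside $S$. These determine $x(S)$, which leaves at most $R_{|S|}$ choices for $x_S$. So there are at most $\rho E$ such solutions. For fixed $a\ne b$, the number of solutions with $x_a=x_b$ is at most $M_2M_{2k-2}\le\rho E$. Since $\binom{2k}2\le4^k\le|\Lambda|^{2k}$, the first assertion follows.

For the second assertion, let $\mu\in\{-1,0,1\}^{2k}$ be nonconstant. If $\mu$ has a zero entry, the argument above applies with $\gamma=0$. Otherwise, let $S:=\{i:\mu_i=1\}$. The two equations give $2x(S)=0$, so $x(S)$ has at most $\tau$ possible values. By~\eqref{eq:RR}, each accounts for at most $\rho E$ solutions. Repeated entries are handled as before.
\end{proof}

\section{Relations in sets of bounded energy}\label{sec:relations}

\subsection{Proof outline}

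Suppose that $E_k(A)=O(m^k)$. Then an equation in $j\le2k$ variables has $O(m^{j/2})$ solutions in $A$, and we study the families of solutions that attain this order. Every such family breaks into \emph{primitive} pieces, in which no proper partial sum is concentrated on one value. A primitive family of solutions to~\eqref{eq:sae} consists almost entirely of generic solutions.

We show that a primitive piece of length between $3$ and $2k-2$ can be extended, by gluing copies together, to a primitive family of solutions to~\eqref{eq:sae}. There is one exceptional case, which we treat in Section~\ref{sec:threshold}. Apart from this case, a set with few generic solutions has only pieces of length $2$. So a typical $k$-tuple can be changed without changing its sum only by moving each entry within a cluster, and Lemma~\ref{lem:cycle} bounds the size of the clusters by $D$.

\subsection{Primitive relations}

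Throughout this section and in Proposition~\ref{prop:sumset}, we consider a sequence of triples $(\Gamma,\Lambda,A)$ with $|\Lambda|$ fixed and $m\to\infty$, and we assume the following.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $E_k(A)=O(m^k)$.
\item\label{A2} The number of $\Lambda$-generic solutions is $o(m^k)$.
\end{enumerate}
All objects may depend on the index of the sequence. Limits and asymptotic notation are taken along a fixed nonprincipal ultrafilter on the indices, and statements are asserted for a set of indices in that ultrafilter. Thus every nonnegative quantity is either $o(1)$ or $\Omega(1)$, and a choice from a fixed finite list may be regarded as independent of the index. A \emph{constant} element of $\Gamma$ means a nonrandom one.

For a sign vector $\sigma\in\{\pm1\}^j$ and $F\subseteq A^j$, let $w_F(u)$ be the number of $y\in F$ with $\sum\sigma_iy_i=u$. Write $w_\sigma$ for $w_F$ when $F=A^j$.

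\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $1\le j\le2k$, we have $R_j\le M_j=O(m^{j/2})$.
\item Let $1\le j\le2k-1$ and $\sigma\in\{\pm1\}^j$, and fix $\eta>0$. Only $O_\eta(1)$ elements $u$ satisfy $w_\sigma(u)\ge\eta m^{j/2}$.
\item Let $j\le2k-1$ and $\sigma\in\{\pm1\}^j$, and let $P\subseteq[j]$ have size $p$ with $1\le p\le k$. Suppose that $F\subseteq A^P$ satisfies $\|w_F\|_2^2=o(m^p)$, where $w_F$ uses the signs $\sigma_P$. Then, for any $v$, only $o(m^{j/2})$ tuples $x\in A^j$ have $x([j])=v$ and $x_P\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:R}, the bound $M_j\le M_{2k}^{j/(2k)}$, and~\ref{A1}.

For (ii), let $r:=\min(2,2k/j)>1$, with conjugate exponent $r'<\infty$. The Hausdorff--Young inequality gives $\|w_\sigma\|_{r'}\le M_{jr}^{1/r}=O(m^{j/2})$, which suffices.

In (iii), the count is at most $\int|\widehat{w_F}||\widehat A|^{j-p}$. If $j-p\le k$, the result follows from Cauchy--Schwarz. Otherwise, put $a:=j-p-k$ and $\theta:=a/(k-p)$. Here $0<\theta<1$ because $j<2k$. The square of the count is at most
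\[
M_{2k}\int|\widehat{w_F}|^2|\widehat A|^{2a}\le M_{2k}\,\|w_F\|_2^{2(1-\theta)}\Big(\int|\widehat{w_F}|^2|\widehat A|^{2(k-p)}\Big)^\theta.
\]
The last integral counts some of the solutions to a signed equation in $2k$ variables, so it is $O(m^k)$. The right side is therefore $o(m^{k+p+a})=o(m^j)$.
\end{proof}

A random variable $U$ is \emph{spread} if $\max_u\PP(U=u)=o(1)$. We say that $V$ \emph{determines} $U$ if $U$ is a function of $V$ with probability $1$.

\begin{definition}
A \emph{relation} of \emph{length} $j\le2k$ is a random tuple $X\in A^j$, together with signs $\sigma\in\{\pm1\}^j$ and a constant \emph{value} $v$, such that
\[
X([j])=v\qquad\text{and}\qquad\max_x\PP(X=x)=O(m^{-j/2}).
\]
It is \emph{symmetric} if $v=0$ and $\sum\sigma_i=0$. It is \emph{primitive} if $X(S)$ is spread for every $\emptyset\ne S\subsetneq[j]$.
\end{definition}

There are no relations of length $1$, and every relation of length $2$ is primitive. All of these properties are preserved by conditioning on an event of probability $\Omega(1)$, and by negating the signs and the value.

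\begin{definition}
A random tuple $X\in A^j$, for any fixed $j$, is \emph{regular} if the following hold. Here a \emph{signed sum} is a linear combination of the entries with coefficients in $\{-1,0,1\}$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} Let $U$ be a signed sum, and let $V$ be a signed sum or a subtuple. Then either $V$ determines $U$, or $\sup_g\PP(U=g(V))=o(1)$, where $g$ ranges over all functions.
\item\label{B2} For each $S\subseteq[j]$, every value taken by $X_S$ has probability $\Omega(m^{-|S|})$, uniformly.
\end{enumerate}
\end{definition}

Subtuples of a regular tuple are regular. Taking $V=0$ shows that each signed sum in a regular tuple is either constant or spread.

\begin{lemma}\label{lem:regular}
Every random tuple in $A^j$ becomes regular after conditioning on a suitable event of probability $\Omega(1)$.
\end{lemma}
\begin{proof}
If a pair $(U,V)$ violates~\ref{B1}, condition on an event $U=g(V)$ of probability $\Omega(1)$. Both alternatives in~\ref{B1} survive further conditioning of this kind, so we obtain~\ref{B1} after boundedly many steps. Next, whenever some value of some $X_S$ has positive remaining mass less than $2^{-j-1}m^{-|S|}$, discard all outcomes with that value. In total we discard mass at most $1/2$. Conditioning on the rest gives~\ref{B2}.
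\end{proof}

\begin{lemma}\label{lem:decompose}
The coordinates of a regular relation $X$ can be partitioned into sets $P_1,\dots,P_t$ such that each $X_{P_i}$ is a primitive relation.
\end{lemma}
\begin{proof}
Repeatedly choose a minimal nonempty set $P_i$ of unused coordinates for which $X(P_i)$ is constant. The sum over all unused coordinates is always constant, so this yields a partition. By minimality and~\ref{B1}, all proper nonempty partial sums within $P_i$ are spread. If $X$ has length $j$, then by Lemma~\ref{lem:count}(i), each value of $X_{P_i}$ extends to $O(m^{(j-|P_i|)/2})$ values of $X$. So it has probability $O(m^{-|P_i|/2})$.
\end{proof}

The next lemma is the only place where we use~\ref{A2}.

\begin{lemma}\label{lem:generic}
There do not exist primitive relations $X^1,\dots,X^t$, with values $v_1,\dots,v_t$, such that all of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
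\item Their lengths sum to $2k$, exactly $k$ of their signs are positive, and $v_1+\dots+v_t=0$.
\item Each relation of length $2$ among them has opposite signs.
\item $\sum\mu_iv_i\ne0$ for every nonconstant $\mu\in\Lambda^t$.
\end{enumerate}
In particular, there is no symmetric primitive relation of length $2k$.
\end{lemma}

Given (i), condition (iii) is vacuous for $t=1$, and for $t=2$ it says that $v_1\ne0$. For any $t\ge2$, it implies that every $v_i$ is nonzero.

\begin{proof}
Let $Z$ be the concatenation of independent copies of $X^1,\dots,X^t$, which we call its parts. Up to the order of the coordinates, $Z$ is a random solution to~\eqref{eq:sae}, and each outcome has probability $O(m^{-k})$. We show that $Z$ is $\Lambda$-generic with probability $1-o(1)$, contradicting~\ref{A2}.

Fix $\eta>0$. If a set $S$ of coordinates contains some but not all of a part, then $Z(S)$ is spread. By Lemma~\ref{lem:count}(ii), with probability $1-o(1)$ we then have
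\begin{equation}\label{eq:light}
w_{\sigma_S}(Z(S))<\eta m^{|S|/2}.
\end{equation}

Let $\mu\in\Lambda^{2k}$ be nonconstant. If $\mu$ is constant on each part, then $\sum\sigma_i\mu_iZ_i\ne0$ by (iii). Otherwise, some level set $S=\{i:\mu_i=\gamma\}$ splits a part. Count the solutions that satisfy both $\sum\sigma_i\mu_ix_i=0$ and~\eqref{eq:light}. By~\eqref{eq:reduced}, there are $O(m^{k-|S|/2})$ choices for the entries outside $S$, and then fewer than $\eta m^{|S|/2}$ choices for $x_S$. Hence $\PP(\sum\sigma_i\mu_iZ_i=0)\le O(\eta)+o(1)$.

Finally, let $a\ne b$. If $\{a,b\}$ is a part, then $t\ge2$, and $Z_a\ne Z_b$ by (ii) and (iii). Otherwise, $S:=[2k]\setminus\{a,b\}$ splits a part, and at most $m\cdot\eta m^{k-1}$ solutions satisfy both $x_a=x_b$ and~\eqref{eq:light}. So $\PP(Z_a=Z_b)\le O(\eta)+o(1)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Gluing}

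Let $\ell$ be the least integer in $\{2,\dots,k\}$ for which there is a symmetric primitive relation of length $2\ell$. If there is none, put $\ell:=k+1$. By Lemma~\ref{lem:generic}, we have $\ell\ne k$. We first show that sets of fewer than $\ell$ entries in a primitive relation are essentially unconstrained.

\begin{lemma}\label{lem:free}
Let $X$ be a regular primitive relation of length $j\le2k-2$, and let $P\subsetneq[j]$ with $1\le|P|<\ell$. Then $X(P)$ determines $X_P$, and $X_P$ takes $\Omega(m^{|P|})$ values.
\end{lemma}
\begin{proof}
Put $p:=|P|\le k$, and let $F$ be the set of values of $X_P$. Lemma~\ref{lem:count}(iii) shows that for every $F'\subseteq F$,
\begin{equation}\label{eq:mass}
\PP(X_P\in F')=\Omega(1)\quad\text{implies}\quad\|w_{F'}\|_2^2=\Omega(m^p).
\end{equation}
If $X(P)$ determines $X_P$, then $\|w_F\|_2^2=|F|$. So the second assertion follows from the first.

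Let $P$ be a minimal counterexample to the first assertion, so that $p\ge2$. For $\emptyset\ne T\subsetneq P$, the sum $X(P)$ does not determine $X(T)$. Indeed, it would otherwise determine both $X(T)$ and $X(P\setminus T)$, and hence $X_P$ by minimality.

Call $y\in F$ \emph{$\eta$-bad} if either $w_F(y(P))\ge\eta m^{p/2}$, or there is a set $\emptyset\ne T\subsetneq P$ such that
\[
|\{y'\in F:y'(P)=y(P),\ y'(T)=y(T)\}|\ge\eta\,w_F(y(P)).
\]
Fix $\eta>0$. The first condition confines the spread variable $X(P)$ to $O_\eta(1)$ values. The second confines $X(T)$ to at most $1/\eta$ values depending on $X(P)$. By~\ref{B1}, the tuple $X_P$ is therefore $\eta$-bad with probability $o(1)$. This remains true if $\eta\to0$ sufficiently slowly. For such an $\eta$, let $F'$ be the set of tuples in $F$ that are not $\eta$-bad.

By~\eqref{eq:mass}, there are $\Omega(m^p)$ pairs $(y,y')\in F'\times F'$ with $y(P)=y'(P)$. A uniformly random such pair is a symmetric relation of length $2p$, with signs $(\sigma_P,-\sigma_P)$. We claim that it is primitive.

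Fix $u$ and $T,T'\subseteq P$, and count the pairs with $y(T)-y'(T')=u$. If $\emptyset\ne T\subsetneq P$, then each $y'$ allows at most $\eta w_F(y'(P))$ choices of $y$. This gives at most $\eta\|w_F\|_2^2=o(m^p)$ pairs in total. The case $\emptyset\ne T'\subsetneq P$ is symmetric. If $\{T,T'\}=\{\emptyset,P\}$, there are at most $\eta^2m^p=o(m^p)$ pairs. This proves the claim, which contradicts $2\le p<\ell$.
\end{proof}

\begin{definition}
A set $\emptyset\ne S\subsetneq[j]$ is a \emph{seam} of a regular relation $X$ of length $j$ if $X_S$ does not determine $X(T)$ for any $\emptyset\ne T\subsetneq[j]\setminus S$.
\end{definition}

\begin{lemma}\label{lem:seam}
Let $X$ be a regular primitive relation of length $j\le\min(2\ell,2k-2)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $S\subsetneq[j]$ with $1\le|S|\le\ell-2$ is a seam.
\item If $j=2\ell=4$, then every singleton is a seam.
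\item Suppose that $j=2\ell\ge6$, that $|S|=\ell-1$, and that $S$ is not a seam. Then $X_S$ determines $X_e$ for exactly one $e=e(S)\notin S$. The only sets $T\subseteq[j]\setminus S$ for which $X_S$ determines $X(T)$ are $\emptyset$, $\{e\}$, and their complements in $[j]\setminus S$.
\item Suppose that $j=2\ell\ge6$ and that no set of size $\ell-1$ is a seam. Then for every set $B$ of size $\ell-2$, the map $f(a):=e(B\cup\{a\})$ is an involution of $[j]\setminus B$ with no fixed point. In particular, $\ell$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $S\ne\emptyset$ and that $X_S$ determines $X(T)$, where $\emptyset\ne T\subsetneq[j]\setminus S$. Then $X_S$ also determines the sum over $[j]\setminus(S\cup T)$. So we may assume that $|T|\le(j-|S|)/2<\ell$. By Lemma~\ref{lem:free}, $X_S$ then determines every entry of $X_T$.

(i) For $e\in T$, the tuple $X_{S\cup\{e\}}$ takes at most $m^{|S|}$ values. Since $S\cup\{e\}$ is a proper subset of $[j]$ of size less than $\ell$, this contradicts Lemma~\ref{lem:free}.

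(ii) Suppose that $X_1$ determines $X_2$, say, and fix $\eta>0$. By Lemma~\ref{lem:count}(ii), with probability $1-o(1)$ the sum $X(\{3,4\})$ has fewer than $\eta m$ representations. At most $\eta m^2$ values of $X$ have this property, and together they have probability $O(\eta)$. This is a contradiction for small $\eta$.

(iii) By the first paragraph, it suffices to show that $X_S$ cannot determine two further entries. If it did, it would determine the sum of the remaining $\ell-1$ entries, and hence all of $X$ by Lemma~\ref{lem:free}. But $X$ takes $\Omega(m^\ell)$ values.

(iv) The tuple $X_{B\cup\{a\}}$ determines both $X_{f(a)}$ and $X_{f(f(a))}$. Since $f(f(a))\notin B\cup\{f(a)\}$, part (iii) forces $f(f(a))=a$. Also $f(a)\ne a$, so $|[j]\setminus B|=\ell+2$ is even.
\end{proof}

We now define the gluing operation. Let $W$ and $X$ be primitive relations of lengths $j'$ and $j\le2k-2$, with $X$ regular. Identify a set $S$ of $s$ coordinates of $X$ with $s$ coordinates of $W$, where $1\le s<\min(\ell,j,j')$ and $j+j'-2s\le2k$. Suppose that the signs agree on $S$, and that $W_S$ and $X_S$ have the same distribution. Couple $W$ and $X$ so that $W_S=X_S$ and so that they are independent given this subtuple. The \emph{gluing} $Z$ consists of the entries of $W$ outside $S$, with their signs, and the entries of $X$ outside $S$, with their signs reversed.

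\begin{lemma}\label{lem:glue}
The gluing $Z$ is a relation of length $j+j'-2s$. It is symmetric if $W$ and $X$ are both symmetric, or if $W$ is a copy of $X$. A partial sum $W(T')-X(T)$ of $Z$ is spread unless $X_S$ determines $X(T)$. If $S$ is a seam of $X$, then $Z$ is primitive.
\end{lemma}
\begin{proof}
The value of $Z$ is the difference of the values of $W$ and $X$, and the same is true of the sum of its signs. This gives the statement on symmetry. The tuple $Z$ determines $X(S)$, hence $X_S$ by Lemma~\ref{lem:free}, and hence both $W$ and $X$. By~\ref{B2}, each outcome has probability
\[
\frac{\PP(W=y)\,\PP(X=x)}{\PP(X_S=x_S)}=O\big(m^{s-j/2-j'/2}\big),
\]
so $Z$ is a relation. Conditioning on $W$ shows that for every $u$,
\[
\PP(W(T')-X(T)=u)\le\sup_g\PP(X(T)=g(X_S)).
\]
By~\ref{B1}, this is $o(1)$ unless $X_S$ determines $X(T)$.

If $S$ is a seam, only the cases $T=\emptyset$ and $T=[j]\setminus S$ remain. In the first case, a nonempty partial sum $W(T')$ is spread because $W$ is primitive. The second case reduces to the first by taking complements in $Z$.
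\end{proof}

We can now prove the structure theorem.

\begin{prop}\label{prop:structure}
If there is a primitive relation of length $j$ with $3\le j\le2k-2$, then $j=2k-2$, and $\ell=k-1$ is an even number that is at least $4$.
\end{prop}
\begin{proof}
Let $Y$ be such a relation, which we may assume to be regular. It takes $O(m^{j/2})$ values, so the conclusion of Lemma~\ref{lem:free} fails for sets of size $\lfloor j/2\rfloor+1<j$. Hence
\begin{equation}\label{eq:ell}
\ell\le\lfloor j/2\rfloor+1\le k,
\end{equation}
and therefore $\ell\le k-1$. Let $X$ be a regular symmetric primitive relation of length $2\ell$.

Suppose that $S_1,\dots,S_r$ are seams of $X$ of size less than $\ell$, that consecutive ones are disjoint, and that $\sum_i(\ell-|S_i|)=k-\ell$. Start with $X$. At step $i$, glue a new copy of $X$ along the coordinates $S_i$ of the most recent copy, first negating the signs of the current relation if necessary. These coordinates are still present by disjointness, and they have the distribution of $X_{S_i}$. By Lemma~\ref{lem:glue}, each step yields a symmetric primitive relation and increases the length by $2(\ell-|S_i|)$. We end at length $2k$, contrary to Lemma~\ref{lem:generic}.

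Lemma~\ref{lem:seam} supplies such seams in the following cases.
\begin{itemize}
\item If $\ell=2$, alternate between two singletons.
\item If $\ell$ is odd, begin with a seam of size $\ell-1$ when $k-\ell$ is odd. Use sets of size $\ell-2$ for all other steps.
\item If $\ell\ge4$ is even and $k-\ell\ge2$, write $k-\ell$ as a sum of $2$s and $3$s, and use sets of sizes $\ell-2$ and $\ell-3$.
\end{itemize}
Consecutive sets can be chosen disjoint because their sizes are less than $\ell$. So $\ell=k-1\ge4$ is even.

Now~\eqref{eq:ell} gives $j\ge2k-4$. If $j<2k-2$, then $j-k\in\{\ell-3,\ell-2\}$, so $Y$ has a seam of size $j-k$ by Lemma~\ref{lem:seam}(i). Gluing $Y$ to a copy of itself along this seam gives a symmetric primitive relation of length $2k$, which is again impossible.
\end{proof}

\noindent\textbf{Remark.} The exceptional case does occur. Let $A$ consist of the vectors $(1,(t_at_b)_{a\le b})$ for $t\in\F_2^r$. Its zero-sum subsets are the words of the Reed--Muller code $\mathrm{RM}(r-3,r)$. This code has $\Omega(m^4)$ words of weight $8$ and none of weight $10$~\cite{KT}, which gives the exceptional case with $k=5$.

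\section{The optimal threshold}\label{sec:threshold}

We now turn the structure theorem into a lower bound on the sumset.

\begin{prop}\label{prop:sumset}
Assume~\ref{A1} and~\ref{A2}. Let $D$ be a fixed positive integer, with $D\ge2$ if $k$ is odd. Suppose that no set of $D+1$ elements has $\Omega(m)$ translates contained in $A$. Then
\[
|A^{+k}|\ge(1-o(1))\frac{m^k}{k!\,D^{k-1}}.
\]
\end{prop}
\begin{proof}
Put $K:=D^{k-1}$. It suffices to show that for all but $o(m^k)$ tuples $x\in A^k$, at most $K$ multisets of $k$ elements of $A$ have the same sum as $x$. Indeed, each element of $A^{+k}$ is then the sum of at most $k!\,K$ of these tuples.

Suppose that $\Omega(m^k)$ tuples fail this condition, and let $X$ be a uniformly random one. Choose $Y^0,\dots,Y^K\in A^k$ as functions of $X$ so that they have the same sum as $X$ and form distinct multisets. By Lemma~\ref{lem:regular}, we may condition so that $(X,Y^0,\dots,Y^K)$ is regular. Each value of $X$ still has probability $O(m^{-k})$. So each subtuple $X_S$ takes $\Omega(m^{|S|})$ values, and each $(X,Y^t)$ is a regular symmetric relation of length $2k$.

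Decompose $(X,Y^t)$ by Lemma~\ref{lem:decompose}. There are at least two parts by Lemma~\ref{lem:generic}. By Proposition~\ref{prop:structure}, either all parts have length $2$, or we are in the exceptional case and there are two parts, of lengths $2$ and $2k-2$. A part of length $r$ takes $O(m^{r/2})$ values, so at most half of its entries lie in $X$. As this holds for every part, exactly half of the entries of each part lie in $X$. In the exceptional case, both parts have value $0$ by Lemma~\ref{lem:generic}. After reordering the entries of $Y^t$, each index $t$ therefore has one of two types.
\begin{description}
\item[Type I.] There are constants $d_1^t,\dots,d_k^t$ with sum $0$ such that $Y_i^t=X_i+d_i^t$ for all $i$.
\item[Type II.] For some $a=a(t)$ we have $Y_a^t=X_a$, and the other entries of $(X,Y^t)$ form a symmetric primitive relation of length $2k-2$.
\end{description}

Distinct indices of type I give distinct vectors $d^t$. For each $i$, the set of values $d_i^t$ has $\Omega(m)$ translates in $A$, so it has size at most $D$. Any $k-1$ entries of $d^t$ determine the last. Hence at most $D^{k-1}=K$ indices have type I, and some index has type II. In particular, $k$ is odd and $\ell=k-1\ge4$.

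\begin{claim}\label{cl:shift}
Let $W$ be a regular symmetric primitive relation of length $2k-2$. If $d$ is a constant and $W_i+d\in A$ with probability $1$, then $d=0$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:free}, $W_i$ takes $\Omega(m)$ values. So a uniformly random pair $(x,x+d)\in A^2$, with signs $(\sigma_i,-\sigma_i)$, is a relation of value $-\sigma_id$. Replacing $W_i$ by $W_i+d$ in $W$ gives a primitive relation of value $\sigma_id$. If $d\ne0$, these two relations contradict Lemma~\ref{lem:generic}.
\end{proof}

Apply Claim~\ref{cl:shift} to the relation given by an index of type II. It shows that every vector $d^t$ of type I has at least $k-1$ zero entries, and so vanishes. Thus at most one index has type I.

\begin{claim}\label{cl:unique}
Distinct indices $t$ of type II have distinct values of $a(t)$.
\end{claim}
\begin{proof}
Suppose that two indices have $a(t)=k$, say. Deleting the last entries, we obtain regular symmetric primitive relations $(X_{[\ell]},Y)$ and $(X_{[\ell]},Y')$ of length $2\ell$, where $Y$ and $Y'$ are different multisets. Neither relation has a seam of size $\ell-1$, since gluing it to a copy of itself along such a seam would contradict Lemma~\ref{lem:generic}.

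For $i\in[\ell]$, put $S_i:=[\ell]\setminus\{i\}$. The tuple $X_{S_i}$ does not determine $X_i$, because $X_{[\ell]}$ takes $\Omega(m^\ell)$ values. By Lemma~\ref{lem:seam}(iii), it determines exactly one entry of $Y$. Different $i$ and $i'$ give different entries, by Lemma~\ref{lem:seam}(iv) with $B=S_i\cap S_{i'}$. The same holds for $Y'$. After reordering, we may therefore assume that $X_{S_i}$ determines $Y_i$ and $Y_i'$ for every $i$.

Fix $i$, and put $U:=\sum_{h\in S_i}X_h$. Gluing the two relations along $S_i$ gives a symmetric relation of length $2k$. It is not primitive, so some proper nonempty partial sum is not spread. Apply Lemma~\ref{lem:glue} with the two relations in both orders. It shows that the contribution of each relation to this partial sum is determined by $X_{S_i}$. By Lemma~\ref{lem:seam}(iii), the two contributions lie in
\[
\{0,\ -Y_i,\ Y_i-U,\ -U\}\qquad\text{and}\qquad\{0,\ Y_i',\ U-Y_i',\ U\},
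\]
respectively. The pairs $(0,0)$ and $(-U,U)$ correspond to the empty sum and the full sum, and so are excluded.

All of these expressions are functions of $X_{S_i}$. Hence our partial sum has the same distribution as the corresponding signed sum in the original regular tuple, and that signed sum is constant by~\ref{B1}. If it involves $U$, then a signed equation in at most $\ell+1$ variables has $\Omega(m^{\ell-1})$ solutions. Since $\ell\ge4$, this contradicts Lemma~\ref{lem:count}(i). The remaining possibilities are $\pm Y_i$, $\pm Y_i'$, and $\pm(Y_i-Y_i')$, and the first two are spread. So $Y_i-Y_i'$ is constant, and it is $0$ by Claim~\ref{cl:shift}. This holds for every $i$, so $Y=Y'$, a contradiction.
\end{proof}

There are thus at most $k+1$ indices in total. But $k+1\le2^{k-1}\le K$, and we began with $K+1$ indices. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
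Let $\Lambda$ be the coefficient set for the given row, with $\Lambda=\{0,1\}$ in row (a). If the statement fails, then there is a sequence of sets $A$ with $m\to\infty$ that satisfy the sumset hypothesis and have only $o(m^{2k}/|A^{+k}|)$ solutions of the given kind. By~\eqref{eq:cs}, the proportion of solutions that are $\Lambda$-generic tends to $0$. Theorem~\ref{thm:almostall} then gives $\rho=\Omega(1)$, which is~\ref{A1}. It follows that there are $o(m^k)$ solutions of the given kind, so~\ref{A2} holds as well.

Suppose that a set $P$ of size $D+1$ has $\Omega(m)$ translates in $A$. For every $d\in P-P$, a uniformly random pair $(x,y)\in A^2$ with $x-y=d$ is then a relation of length $2$. In rows (b)--(e), Lemma~\ref{lem:cycle} gives a generic cycle in $P$, and the relations for its $k$ differences contradict Lemma~\ref{lem:generic}.

In row (a), there are nonzero $d_1,\dots,d_k\in P-P$ with sum $0$. For even $k$, use pairs $d,-d$. For odd $k$, use such pairs together with the three cyclic differences of $P$. Choose independent random pairs with differences $d_1,\dots,d_k$. With probability $1-o(1)$ all $2k$ entries are distinct. This gives $\Omega(m^k)$ solutions with distinct entries, which is again a contradiction.

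Hence Proposition~\ref{prop:sumset} applies, and its conclusion contradicts the sumset hypothesis.
\end{proof}

\section{Constructions and consequences}\label{sec:constructions}

We use two observations.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} Let $A_0$ be a $B_k$-set and $V$ an Abelian group. The right side of any solution in $A_0\times V$ can be reordered so that the differences $d_i:=x_i-x_{k+i}$ lie in $V$. They sum to $0$. If $\sum\mu_id_i=0$ for some nonconstant $\mu\in\Lambda^k$, then the solution is not $\Lambda$-generic.
\item\label{C2} Let $A_0$ lie in an $\F_q$-vector space. Consider $2k$ vectors of $A_0\times\F_q^{k-2}$ among which every first component that occurs does so at least twice. These vectors have rank at most $k+(k-2)<2k-1$.
\end{enumerate}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
In each case we take $A=\{e_1,\dots,e_r\}\times V$, where the $e_i$ are standard basis vectors and $V$ is a group of order $D$. As $r\to\infty$,
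\[
|A^{+k}|\le\binom{r+k-1}kD=(1+o(1))\frac{|A|^k}{k!\,D^{k-1}}.
\]
In row (a), take the $e_i$ in $\Z^r$. For even $k$, the group $V$ is trivial and $A$ is a $B_k$-set. For odd $k$, take $V=\Z_2$. In~\ref{C1}, distinct entries would force $d_1=\dots=d_k=1$, and these do not sum to $0$.

In row (c), take the $e_i$ in $\F_q^r$ and $V=\F_q^{k-2}$. No $e_i$ can occur exactly once in a solution, so~\ref{C2} applies. Row (b) follows from the case $q=2$, in which inseparable and linearly generic solutions coincide.
\end{proof}

The upper bounds in Corollaries~\ref{cor:integers}, \ref{cor:groups}, and~\ref{cor:Fq} follow from Theorem~\ref{thm:main}, since $|A^{+k}|\le kN$ in $[N]$ and $|A^{+k}|\le N$ in a group of order $N$. For Corollary~\ref{cor:integers}(i), we may take $\delta=1/2$ because $k\cdot k!\le k^k$. The first sentence of Corollary~\ref{cor:Fq} follows from Theorem~\ref{thm:almostall} and~\eqref{eq:cs}. It remains to prove the lower bounds.

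\begin{proof}[Lower bound in Corollary~\ref{cor:integers}]
Let $L:=\binom{k-1}{\lfloor(k-1)/2\rfloor}\ge2^{k-1}/\sqrt{2k}$. By Theorem~\ref{thm:known}(i), there is a $B_k$-set $A_0\subseteq[\lfloor N/(kL)\rfloor]$ of size $(1-o(1))(N/(kL))^{1/k}$. Put
\[
A:=\{kL(a-1)+p:a\in A_0,\ p\in[L]\}\subseteq[N].
\]
Since $(kL)^{1/k}\le3$, we have $|A|\ge2^kN^{1/k}/(9\sqrt k)$ for large $N$.

In any solution, the two sums of the terms $p$ differ by less than $kL$, so the terms $a$ form a solution in $A_0$. As in~\ref{C1}, the entries therefore pair up, with differences $d_1,\dots,d_k$ of absolute value less than $L$. By Theorem~\ref{thm:known}(iv), the numbers $d_1,\dots,d_{k-1}$ satisfy a nontrivial linear relation with coefficients in $\{-1,0,1\}$. Setting $\mu_k=0$ shows that the solution is not additively generic.
\end{proof}

\begin{proof}[Lower bounds in Corollaries~\ref{cor:groups} and~\ref{cor:Fq}]
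Let $Q$ be a power of $2$, and let $A_0\subseteq\Z_{Q^k-1}$ be a $B_k$-set of size $Q$. For $p\in\{2,3\}$, the set $A_0\times\F_p^{k-2}$ has size at least $(p^{(k-1)(k-2)}N)^{1/k}$, where $N$ is the order of $\Z_{Q^k-1}\times\F_p^{k-2}$. In~\ref{C1}, the vectors $d_1,\dots,d_{k-1}$ are linearly dependent. So there is no inseparable solution when $p=2$, and no additively generic solution when $p=3$. In the latter case $N$ is odd. This proves Corollary~\ref{cor:groups}.

For Corollary~\ref{cor:Fq}, identify the additive group of $\F_q^{n-k+2}$ with $\F_p^{rk}$, where $p$ is the characteristic. Let $A_0$ be given by Theorem~\ref{thm:known}(ii) or~(iii). No element occurs exactly once in a solution in $A_0$. By~\ref{C2}, the set $A_0\times\F_q^{k-2}$ has no linearly generic solution, and it has the required size.
\end{proof}

The same idea shows that the dependence on $\tau$ in the remark after Theorem~\ref{thm:almostall} is optimal. With $A_0\subseteq\Z_{Q^k-1}$ as above, the set $A_0\times\F_2^d$ has size at least $\tau^{1-1/k}N^{1/k}$, where $\tau=2^d$. Taking $\mu=(-1,1,\dots,1)$ in~\ref{C1} shows that it has no additively generic solution.

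\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Represent the matroid in $\F_q^n$, and let $A$ consist of all nonzero multiples of its vectors. A linearly generic solution in $A$ would give a circuit of size $2k$. The upper bound now follows from Corollary~\ref{cor:Fq} on dividing by $q-1$.

For the lower bound, let $A_0\subseteq\F_q^{n-k+2}$ attain $g_q(n-k+2)$. The set $A_0\times\F_q^{k-2}$ represents a simple matroid, and we add coloops if necessary to make its rank $n$. A circuit of size $2k$ has a linear dependence with no zero coefficient. By the choice of $A_0$, every first component that occurs in the circuit then occurs at least twice. By~\ref{C2}, the circuit has rank less than $2k-1$, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} is exact in rows (a)--(c), but its consequences in terms of $N$ leave a gap that is polynomial in $k$. For inseparable solutions the gap is a factor $(k!)^{1/k}$. By Corollary~\ref{cor:matroid}, narrowing it from above would require improving the Hamming bound for binary linear codes of fixed minimum distance. In the integers the gap has order $k^{3/2}$. A factor of order $k$ matches the gap between the counting bound and the Bose--Chowla construction for $B_k$-sets. The remaining factor $\sqrt k$ comes from the bound for distinct subset sums in Theorem~\ref{thm:known}(iv). We do not claim that rows (d) and (e) are optimal.

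\begin{question}
What is the optimal sumset threshold for additively generic solutions in $\Z$, and in Abelian groups with no $2$-torsion?
\end{question}

Our proof of Theorem~\ref{thm:main} uses compactness and gives no explicit value of $m_0$. Corollary~\ref{cor:Fq} shows that the best constant over $\F_q$ falls from about $q^{2k}$ for small $n$ to at most about $q^k$ for large $n$.

\begin{question}
How large must $n$ be, in terms of $k$ and $q$, for the second bound in Corollary~\ref{cor:Fq} to hold up to a constant factor?
\end{question}

\end{document}
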